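\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dom}{dom}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{Semi-proper trees and minimal clubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the main theorem of Hellsten, Hyttinen and
Shelah on semi-proper trees. The central step is to choose a club that
is minimal in a well-founded relation and to form the tree of attempts
to build a smaller one. This single construction replaces the club
guessing argument in their ZFC result and the weak diamond argument in
their GCH result.

It also yields a semi-proper $(\mu^{++},\mu^+)$-tree for every
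uncountable $\mu=\mu^{<\mu}$, and a semi-proper $(\kappa^+,\kappa)$-tree
for every regular $\kappa>\aleph_1$ at which $\square(\kappa)$ holds.
\end{abstract}

\section*{Introduction}

Forcing can create an isomorphism between two structures that have
none. Nadel and Stavi~\cite{NS} studied when this can be done for
structures of size $\kappa$ without adding sets of size less than
$\kappa$. Hellsten, Hyttinen and Shelah~\cite{HHS} required in addition
that stationary subsets of $\kappa$ be preserved. For uncountable
$\kappa=\kappa^{<\kappa}$ they showed that such a pair of structures
exists exactly when there is a weakly semi-proper
$(\kappa^+,\kappa)$-tree, in the following sense.

In a \emph{$(\lambda,\kappa)$-tree} each node has fewer than $\lambda$
immediate successors and no branch has length $\kappa$. We write
$\infty$ for $\lambda$ when the first requirement is dropped. Such a
tree is \emph{weakly semi-proper} if it acquires a $\kappa$-branch in
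some forcing extension that preserves stationary subsets of $\kappa$
and has no new sequences of ground model elements of length less than
$\kappa$. It is \emph{semi-proper} if forcing with the tree itself
gives such an extension.

Our subject is the main theorem of~\cite{HHS}, which is Theorem~4 in
the version of September 2001.

\begin{theorem}[Hellsten, Hyttinen and Shelah]\label{main}\leavevmode
\begin{itemize}
\item[(a)] If a supercompact cardinal is consistent, then so is the
non-existence of weakly semi-proper $(\infty,\aleph_1)$-trees.
\item[(b)] (Gregory) The inequality $2^{\aleph_0}<2^{\aleph_1}$ implies
that there is a semi-proper $(\aleph_2,\aleph_1)$-tree.
\item[(c)] If a weakly compact cardinal is consistent, then so is the
non-existence of weakly semi-proper $(\aleph_3,\aleph_2)$-trees.
\item[(d)] GCH implies that there is a semi-proper
$(\mu^{++},\mu^+)$-tree for each infinite successor cardinal $\mu$.
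\item[(e)] Every regular $\kappa>\aleph_1$ carries a semi-proper
$((2^\kappa)^+,\kappa)$-tree.
\end{itemize}
\end{theorem}

The hardest clause is (e). Its proof in~\cite{HHS} starts with a tree of
approximations to a coherent sequence. If that tree has a cofinal
branch, one extracts two disjoint stationary sets from the branch,
refines the sequence recursively until it guesses clubs, and analyses a
second tree in two cases along a chain of elementary submodels.
Clause~(d) is proved separately, from a weak diamond theorem of Shelah
and a game characterisation of the $\mu$-club filter.

We keep the first tree of~\cite{HHS}, in a slightly simpler form, and
the division according to whether it has a cofinal branch. Everything
after that point, together with the proof of (d), is replaced by
Proposition~\ref{guide}. Its proof uses no guessing principle,
elementary submodels or games.

The method has several antecedents. The descending sequence of ordinals
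in Lemma~\ref{minimal} is the device behind Shelah's club guessing
theorems~\cite{Sh:g}, and the second tree of~\cite{HHS} also consists of
closed bounded sets. Condition (G3) below is the \emph{amenability} of
Brodsky and Rinot~\cite{BR}, who established it for square sequences and
for sequences of bounded order type, and used it for club guessing.
Shelah~\cite{Sh784} proved the closely related fact that the forcing
axiom for stationary preserving forcing fails at every regular cardinal
above $\aleph_1$. Asper\'o and Tananimit~\cite{AT} refuted a weaker
axiom at $\aleph_2$, by one argument through weak square and by another
through a descending sequence of functions. What we add is the relation
$\prec$ of Section~\ref{gaps} and the direct recursion showing that its
tree preserves stationary sets.

Section~\ref{consistency} proves (a) and (c). These arguments are those
of~\cite{HHS}, condensed, and they quote the same two classical
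consistency theorems. The other clauses are proved from first
principles: (b) in Section~\ref{perfect}, (d) in Section~\ref{gaps}, and
(e) in Section~\ref{zfc}.

\section{Preliminaries and notation}

Throughout, $\kappa$ is regular and uncountable. Limit ordinals are
non-zero. For a set $C$ of ordinals, $\acc C$ is the set of limit
ordinals $\gamma\in C$ with $\sup(C\cap\gamma)=\gamma$. We put
$S^\kappa_\mu=\{\delta<\kappa:\cf\delta=\mu\}$ and $\sup\varnothing=0$.

Trees have one root, and a node of limit height is determined by its
predecessors. This convention underlies the bound $\lambda^{<\kappa}$ on
the size of a $(\lambda^+,\kappa)$-tree that is used in~\cite{HHS}. When
we force with a tree, higher nodes are stronger.

Say that a tree $T$ \emph{catches stationary sets} if, whenever
$S\subseteq\kappa$ is stationary and $p\in T$ forces $\dot C$ to be
closed and unbounded in $\kappa$, some extension of $p$ forces
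$\dot C\cap S\neq\varnothing$. The following standard observation
reduces semi-properness to this property.

\begin{lemma}\label{criterion}
Let $T$ be a tree and let $\ell:T\to\kappa$ be strictly increasing.
Suppose that every node has extensions with arbitrarily large values of
$\ell$, and that $T$ catches stationary sets. If $T$ has no
$\kappa$-branch, then it is semi-proper.
\end{lemma}

\begin{proof}
Let $G$ be the generic branch. Suppose that $\kappa$ has cofinality
$\nu<\kappa$ in $V[G]$. Take a closed cofinal subset of $\kappa$ of
order type $\nu$ whose isolated points are successor ordinals. It has no
point of cofinality $\nu$, so it misses the stationary set
$(S^\kappa_\nu)^V$. This is impossible, so $\kappa$ remains regular.

By genericity $\ell[G]$ is unbounded in $\kappa$, and hence $G$ has
length $\kappa$. Given a name for a sequence of fewer than $\kappa$
elements of $V$, each term is decided by a node of $G$. By regularity
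one node of $G$ decides all the terms, so the sequence is in $V$.
\end{proof}

\section{Two consistency results}\label{consistency}

Martin's maximum asserts that, in any forcing notion preserving
stationary subsets of $\omega_1$, any $\aleph_1$ dense sets are met by a
filter. It is consistent relative to a supercompact
cardinal~\cite{FMS}.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Assume Martin's maximum. Suppose that a forcing notion preserving
stationary subsets of $\omega_1$ adds an $\omega_1$-branch to a tree
$T$. For each $\xi<\omega_1$, the conditions deciding the $\xi$th node
of the branch are dense. A filter meeting these sets gives an
$\omega_1$-branch in $V$, so $T$ is not an $(\infty,\aleph_1)$-tree.
\end{proof}

For (c) we quote the basic properties of Mitchell's forcing~\cite{Mi},
with conditions coded as elements of $V_\kappa$.

\begin{theorem}[Mitchell]\label{mitchell}
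Assume GCH and let $\kappa$ be inaccessible. There is a $\kappa$-cc
forcing notion $R\subseteq V_\kappa$ that forces
$2^{\aleph_1}=\aleph_2=\kappa$ and has the following properties for
every inaccessible $\alpha<\kappa$. If $G$ is $R$-generic, then
$G_\alpha=G\cap V_\alpha$ is generic for $R_\alpha=R\cap V_\alpha$.
Moreover, a function $b:\alpha\to V$ in $V[G]$ belongs to $V[G_\alpha]$
provided that all its proper initial segments do.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Passing to $L$, assume that GCH holds and $\kappa$ is weakly compact.
Let $G$ be $R$-generic, and suppose that $T$ is a weakly semi-proper
$(\aleph_3,\aleph_2)$-tree in $V[G]$. It has height $\kappa$ and at most
$\kappa^{\aleph_1}=\kappa$ nodes, so we may take its universe to be
$\kappa$. Choose a nice name $\dot T\subseteq V_\kappa$ for its order,
and $r\in G$ forcing that no chain of $\dot T$ is unbounded in $\kappa$.

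This property of $r$ is $\Pi^1_1$ over $(V_\kappa,\in,R,\dot T,r)$,
since it quantifies only over names for subsets of $\kappa$. By
reflection there is a stationary set $S$ of inaccessibles $\alpha$ for
which $r$ forces in $R_\alpha$ that no chain of $\dot T\cap V_\alpha$ is
unbounded in $\alpha$. By the chain condition we may also assume, for
$\alpha\in S$, that the antichains which $\dot T$ attaches to pairs from
$\alpha$ are contained in $V_\alpha$. Then $\dot T\cap V_\alpha$ names
$T\cap\alpha$. The chain condition also keeps $S$ stationary in $V[G]$.

Now let $b:\kappa\to T$ enumerate a branch, in an extension of $V[G]$
witnessing that $T$ is weakly semi-proper. For club many $\alpha$, the
set $b[\alpha]$ is an unbounded subset of $\alpha$. Pick such an
$\alpha\in S$. The function $b\rest\alpha$ lies in $V[G]$, because it
lists the predecessors of $b(\alpha)$. For $\xi<\alpha$, the function
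$b\rest\xi$ lists the predecessors of $b(\xi)$ in $T\cap\alpha$, so it
lies in $V[G_\alpha]$. Theorem~\ref{mitchell} gives
$b\rest\alpha\in V[G_\alpha]$, contrary to $\alpha\in S$.
\end{proof}

\section{Using perfect sets}\label{perfect}

The construction in this section goes back to Gregory~\cite{Gr}. We do
not need the weak diamond principle, because the decoding idea behind
it~\cite{DS} applies directly.

Let $\delta$ be a countable limit ordinal. The Cantor space
${}^\delta2$ has $2^{\aleph_0}$ non-empty perfect subsets, each of size
$2^{\aleph_0}$. Bernstein's recursion therefore gives a function
$F_\delta:{}^\delta2\to{}^{\delta+\omega}2$ that maps each of them onto
${}^{\delta+\omega}2$. For $g:\omega_1\to2$ let
\[
T_g=\{t\in{}^{<\omega_1}2:
F_\delta(t\rest\delta)=g\rest(\delta+\omega)
\text{ for every limit }\delta\le\dom t\}.
\]
This set is closed under taking initial segments and under appending a
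digit.

\begin{lemma}\label{Tg}
If $T_g$ has no $\omega_1$-branch, then it is a semi-proper
$(\aleph_2,\aleph_1)$-tree.
\end{lemma}

\begin{proof}
Let $\delta$ be the limit of an increasing sequence
$(\delta_n:n<\omega)$ of countable ordinals. Suppose that
$A\subseteq T_g\cap{}^{<\delta}2$ is closed under appending a digit, and
that $D_n$ is a dense subset of $A$ whose members have length at least
$\delta_n$. We claim that every $t\in A$ has an extension
$y\in T_g\cap{}^\delta2$ with an initial segment in each $D_n$.

Choose $t_s\in D_{|s|}$ for $s\in{}^{<\omega}2$ so that
$t\subseteq t_\varnothing$ and $t_s\cat i\subseteq t_{s\cat i}$. The
unions $\bigcup_n t_{x\rest n}$, for $x\in{}^\omega2$, form a perfect
subset of ${}^\delta2$. One of them is mapped by $F_\delta$ to
$g\rest(\delta+\omega)$, and this one serves as $y$.

Applying the claim with $A=T_g\cap{}^{<\delta}2$, we see by induction on
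$\delta$ that every node has extensions of every greater countable
length. Next let $S$ be stationary and let $p$ force that $\dot C$ is
club. Take a countable elementary submodel $M$ of a large $H_\chi$ with
$T_g,p,\dot C\in M$ and $\delta=M\cap\omega_1\in S$. Let $A$ consist of
the extensions of $p$ in $T_g\cap M$. Let $D_n$ consist of the members
of $A$ of length at least $\delta_n$ that force some ordinal in
$(\delta_n,\delta)$ into $\dot C$. These sets are dense in $A$ by
elementarity, and the node $y$ given by the claim forces
$\delta\in\dot C$. Now apply Lemma~\ref{criterion}, with length as
$\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose that every $T_g$ has an $\omega_1$-branch. Given $g=g_0$, let
$g_{n+1}:\omega_1\to2$ be a branch of $T_{g_n}$. Then
\[
g_n\rest(\delta+\omega)=F_\delta(g_{n+1}\rest\delta)
\]
for all $n$ and all countable limit $\delta$. By induction on $\delta$,
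the sequence $(g_n\rest\omega:n<\omega)$ determines
$(g_n\rest\delta:n<\omega)$, and so it determines $g$. Thus
$2^{\aleph_1}\le2^{\aleph_0}$. If $2^{\aleph_0}<2^{\aleph_1}$, then
Lemma~\ref{Tg} must therefore apply to some $g$.
\end{proof}

\section{Using a minimal club}\label{gaps}

Let $\mu<\kappa$ be regular and uncountable. A \emph{$\mu$-guide} on
$\kappa$ is a sequence $(C_\delta:\delta\in\acc\kappa)$, with $C_\delta$
club in $\delta$, such that:
\begin{itemize}
\item[(G1)] If $\gamma\in\acc C_\delta$ and $\cf\gamma=\mu$, then
$C_\gamma=C_\delta\cap\gamma$.
\item[(G2)] For each $\gamma<\kappa$, there are fewer than $\kappa$ sets
of the form $C_\delta\cap\gamma$ with $\gamma\in C_\delta$.
\item[(G3)] For every club $E\subseteq\kappa$ and every stationary
$S\subseteq\kappa$, there is a limit ordinal $\delta\in S$ such that
$(E\cap\delta)\setminus C_\delta$ is unbounded in $\delta$.
\end{itemize}

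\begin{proposition}\label{guide}
If there is a $\mu$-guide on $\kappa$, then there is a semi-proper
$(\kappa^+,\kappa)$-tree.
\end{proposition}

Fix a $\mu$-guide. A \emph{gap} of $C_\delta$ is an open interval
$(\gamma,\gamma')$ whose endpoints are consecutive elements of
$C_\delta$. It lies \emph{above} $\varepsilon$ if
$\gamma\ge\varepsilon$. The conclusion of (G3) says that $E$ meets gaps
of $C_\delta$ above every $\varepsilon<\delta$.

\subsection*{The tree}

Let $c,D\subseteq\kappa$ and $\delta\in S^\kappa_\mu$. Say that $c$ is
\emph{below $D$ at $\delta$} if there is $\varepsilon<\delta$ such that
\[
\sup(c\cap I)<\sup(D\cap I)
\]
for every gap $I$ of $C_\delta$ above $\varepsilon$ that meets $c$. This
depends on $c$ only through $c\cap\delta$, and it holds vacuously when
$c\cap\delta$ is bounded in $\delta$. Write $c\prec D$ if $c$ is below
$D$ at every $\delta\in S^\kappa_\mu$.

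\begin{lemma}\label{minimal}
There is a club $D\subseteq\kappa$ such that no club $E\subseteq\kappa$
satisfies $E\prec D$.
\end{lemma}

\begin{proof}
Otherwise there are clubs $E_n$ with $E_{n+1}\prec E_n$ for all
$n<\omega$. Apply (G3) to $E=\bigcap_nE_n$ and $S^\kappa_\mu$ to obtain
$\delta$. Since $\cf\delta>\omega$, a single $\varepsilon<\delta$
witnesses for all $n$ that $E_{n+1}$ is below $E_n$ at $\delta$. Take a
gap $I$ of $C_\delta$ above $\varepsilon$ that meets $E$. The ordinals
$\sup(E_n\cap I)$ are then strictly decreasing, which is absurd.
\end{proof}

Fix such a club $D$, and let
\[
T=\{c\subseteq\kappa: c\text{ is closed and bounded, }0\in c,\
c\prec D\},
\]
ordered by end extension. If $c\in T$, then $c\cap(\alpha+1)\in T$ for
every $\alpha$, and $c\cup\{\alpha\}\in T$ whenever
$\max c<\alpha<\kappa$. An immediate successor adds just one ordinal, so
each node has $\kappa$ of them. The union of a $\kappa$-branch would be
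a club $E\prec D$. Hence $T$ is a $(\kappa^+,\kappa)$-tree. By
Lemma~\ref{criterion} with $\ell(c)=\max c$, the next lemma completes
the proof of Proposition~\ref{guide}.

\subsection*{Preserving stationary sets}

\begin{lemma}\label{catch}
The tree $T$ catches stationary sets.
\end{lemma}

\begin{proof}
Let $S$ be stationary and let $p$ force that $\dot C$ is club. For each
$c\in T$ extending $p$ and each $\gamma<\kappa$, choose a proper
extension $e(c,\gamma)\in T$ of $c$ such that
\begin{itemize}
\item all elements of $e(c,\gamma)\setminus c$ are greater than
$\gamma$, and
\item $e(c,\gamma)$ forces some ordinal in the interval
$(\gamma,\max e(c,\gamma))$ into $\dot C$.
\end{itemize}
To obtain it, add a point above $\gamma$ and $\max c$, extend to decide
an element of $\dot C$ above $\gamma$, and add a point above that
element and all previous points.

For each limit $\delta<\kappa$ we define a chain
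$(c^\delta_\gamma:\gamma\in C_\delta\cup\{\delta\})$ in $T$, beginning
with $p$ at $\min C_\delta$. The rule is to apply $e$ whenever the gap
has room for it. Precisely, call the gap $I=(\gamma,\gamma')$
\emph{used} if
\begin{equation}\label{room}
\max e(c^\delta_\gamma,\gamma)<\sup(D\cap I).
\end{equation}
Put $c^\delta_{\gamma'}=e(c^\delta_\gamma,\gamma)$ if $I$ is used, and
$c^\delta_{\gamma'}=c^\delta_\gamma$ otherwise. Note that the points
added at a used gap lie inside that gap. At
$\gamma\in\acc C_\delta\cup\{\delta\}$, let $c^\delta_\gamma$ be the
closure of the union of the earlier terms.

We check that this closure $c$ belongs to $T$. If the used gaps below
$\gamma$ are bounded in $\gamma$, then $c$ equals an earlier term.
Otherwise $\max p<\gamma$ and $c$ is the union of the earlier terms
together with the point $\gamma$. Then $c$ is below $D$ at every
$\beta\in S^\kappa_\mu$ other than $\gamma$: for $\beta<\gamma$ this is
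inherited from an earlier term, and for $\beta>\gamma$ it is vacuous.
Suppose finally that $\cf\gamma=\mu$. By (G1), or trivially if
$\gamma=\delta$, the gaps of $C_\gamma$ are the gaps of $C_\delta$ below
$\gamma$. If such a gap $I$ lies above $\max p$ and meets $c$, then it
was used, and \eqref{room} gives $\sup(c\cap I)<\sup(D\cap I)$. So $c$
is below $D$ at $\gamma$ as well.

For $\gamma\in C_\delta$, the node $c^\delta_\gamma$ is determined by
$\gamma$ and $C_\delta\cap\gamma$. By (G2) there is therefore a function
$f:\kappa\to\kappa$ such that
\[
\max e(c^\delta_\gamma,\gamma)\le f(\gamma)
\quad\text{whenever }\gamma\in C_\delta.
\]
Let $E$ be the club of all $\beta\in D$ that are closed under $f$. If a
gap $I=(\gamma,\gamma')$ of some $C_\delta$ contains a point
$\beta\in E$, then
\[
\max e(c^\delta_\gamma,\gamma)\le f(\gamma)<\beta\le\sup(D\cap I),
\]
so $I$ is used. By (G3) there is thus a $\delta\in S$ whose used gaps
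are cofinal in $\delta$. The node $c^\delta_\delta$ extends $p$ and
forces $\dot C$ to meet each of these gaps. Hence it forces
$\delta\in\dot C$.
\end{proof}

Clause (d) of Theorem~\ref{main} is a special case of the following,
since under GCH every infinite successor cardinal $\mu$ satisfies
$\mu^{<\mu}=\mu$.

\begin{corollary}
If $\mu=\mu^{<\mu}$ is uncountable, then there is a semi-proper
$(\mu^{++},\mu^+)$-tree.
\end{corollary}

\begin{proof}
For each limit $\delta<\mu^+$, let $C_\delta$ be any club in $\delta$ of
order type $\cf\delta$. Proper initial segments of $C_\delta$ have size
less than $\mu$. So (G1) is vacuous, and (G2) follows from
$\mu^{<\mu}=\mu$. Given a club $E$, there are club many $\delta$ such
that $E\cap[\varepsilon,\delta)$ has order type greater than $\mu$ for
all $\varepsilon<\delta$. None of these sets is contained in $C_\delta$,
which gives (G3). Now apply Proposition~\ref{guide}.
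\end{proof}

\section{Semi-proper trees in ZFC}\label{zfc}

Let $\kappa>\aleph_1$ be regular. To prove Theorem~\ref{main}(e) we
define a tree $U$, following~\cite{HHS}, that is either as required or
has a branch providing an $\aleph_1$-guide.

Call a sequence $((C_\beta,S_\beta):\beta<\alpha)$, where
$\alpha\le\kappa$, \emph{good} if:
\begin{itemize}
\item each $S_\beta$ is stationary in $\kappa$;
\item $C_\beta$ is club in $\beta$ for limit $\beta$, and is empty
otherwise;
\item if $\gamma\in\acc C_\beta$, then $C_\gamma=C_\beta\cap\gamma$ and
$\gamma\notin S_{\min C_\beta}$.
\end{itemize}
Let $U$ consist of all initial segments of good sequences of successor
length less than $\kappa$, ordered by inclusion. Each node has at most
$2^\kappa$ immediate successors.

\subsection*{If $U$ has no cofinal branch}

We verify the hypotheses of Lemma~\ref{criterion}, with length as
$\ell$. A good sequence of length $\alpha+1$ extends to one of length
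$\alpha'+1$ whenever $\alpha<\alpha'<\kappa$. Indeed, for
$\alpha<\beta\le\alpha'$ put $S_\beta=\kappa\setminus\alpha'$, and put
$C_\beta=[\alpha+1,\beta)$ when $\beta$ is a limit.

Now let $S$ be stationary and let $p$ force that $\dot C$ is club. We
build an increasing chain of nodes $p_i$ of length $\alpha_i+1$. To get
$p_0$, extend $p$ to a node of successor length $\alpha_0$ and append
$(\varnothing,S)$, so that $S_{\alpha_0}=S$. Given $p_i$, choose
$p_{i+1}$ forcing that $\dot C$ meets $(\alpha_i,\alpha_{i+1})$. At a
limit $i<\kappa$, let $\alpha_i=\sup_{j<i}\alpha_j$, and obtain $p_i$
from $\bigcup_{j<i}p_j$ by appending
\[
(C_{\alpha_i},S_{\alpha_i})=(\{\alpha_j:j<i\},\kappa).
\]
Stop at the first limit $i$ with $\alpha_i\in S$.

Each $p_i$ defined at a limit stage, including the last, is good. This
is because the points of $\acc C_{\alpha_i}$ are the $\alpha_j$ for
limit $j<i$, and these satisfy $C_{\alpha_j}=C_{\alpha_i}\cap\alpha_j$
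and $\alpha_j\notin S=S_{\min C_{\alpha_i}}$. The construction does stop,
since otherwise $\{\alpha_i:i\in\acc\kappa\}$ would be a club disjoint
from $S$. The last node forces $\alpha_i\in\dot C\cap S$. Thus $U$
catches stationary sets, and it is a semi-proper
$((2^\kappa)^+,\kappa)$-tree.

\subsection*{If $U$ has a cofinal branch}

The union of the branch is a good sequence of length $\kappa$. We show
that $(C_\delta:\delta\in\acc\kappa)$ is an $\aleph_1$-guide.
Condition (G1) is part of goodness. If $\gamma\in C_\delta$, then
$C_\delta\cap\gamma$ is either finite or the union of some $C_\beta$,
$\beta\le\gamma$, with a finite subset of $\gamma$. This gives (G2).

Suppose that (G3) fails for $E$ and $S$. By Fodor's lemma there are
$\alpha,\varepsilon<\kappa$ such that stationarily many $\delta$ satisfy
\[
\min C_\delta=\alpha
\quad\text{and}\quad
E\cap[\varepsilon,\delta)\subseteq C_\delta.
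\]
Pick $\gamma\in S_\alpha\cap\acc E$ above $\varepsilon$, and then such a
$\delta$ above $\gamma$. Now $\gamma\in\acc C_\delta$ and
$\gamma\in S_{\min C_\delta}$, contradicting goodness.

Proposition~\ref{guide} now gives a semi-proper
$(\kappa^+,\kappa)$-tree, which is in particular a
$((2^\kappa)^+,\kappa)$-tree. This proves clause (e) and completes the
proof of Theorem~\ref{main}.\qed

\medskip

We end with a by-product. Recall that $\square(\kappa)$ asserts the
existence of clubs $C_\delta\subseteq\delta$, for
$\delta\in\acc\kappa$, that cohere and have no thread. Coherence means
that $C_\gamma=C_\delta\cap\gamma$ for all $\gamma\in\acc C_\delta$. A
thread is a club $C\subseteq\kappa$ with $C_\gamma=C\cap\gamma$ for all
$\gamma\in\acc C$.

\begin{corollary}
If $\kappa>\aleph_1$ is regular and $\square(\kappa)$ holds, then there
is a semi-proper $(\kappa^+,\kappa)$-tree.
\end{corollary}

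\begin{proof}
Coherence gives (G1) and (G2) for $\mu=\aleph_1$, as above. If (G3)
fails for $E$, then Fodor's lemma gives an $\varepsilon$ and a
stationary set of $\delta\in\acc E$ above $\varepsilon$ with
$E\cap[\varepsilon,\delta)\subseteq C_\delta$. For $\delta<\delta'$ in
this set we have $\delta\in\acc C_{\delta'}$, so the union of these
$C_\delta$ is a thread. Hence (G3) holds and Proposition~\ref{guide}
applies.
\end{proof}

Todor\v{c}evi\'c~\cite{To} proved that $\square(\kappa)$ holds whenever
the regular uncountable cardinal $\kappa$ is not weakly compact in $L$.
The large cardinal in Theorem~\ref{main}(c) is therefore necessary.

\end{document}
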